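\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\Ends}{\mathcal{E}}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Zeta Functions Of Discrete Groups Via Periodic Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
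This paper gives a short, self-contained proof of the determinant
formulas of Clair and Mokhtari-Sharghi for a discrete group acting on a
tree of bounded degree, with coefficients in a Hilbert representation.
The main step is one identity in the group ring, obtained by extending
finite paths to periodic lines.

The identity holds on every graph. The formula for trees and the formula
for infinite graphs of finite covolume therefore come from the same
computation, and the latter needs neither a covering tree nor an estimate
on the number of loops.
\end{abstract}
\maketitle

\section*{Introduction}
Ihara~\cite{Ih} attached an Euler product to a torsion-free cocompact
lattice in $PGL_2$ of a $p$-adic field and evaluated it by a determinant.
Serre~\cite{Se} recognized the product as an invariant of a finite graph,
and Hashimoto~\cite{Ha} expressed it through operators on edges.
Bass~\cite{Ba} proved an edge formula and a vertex formula for all uniform
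tree lattices, twisted by a finite dimensional representation. For finite
graphs many proofs are now known; see \cite{ST,FZ,KS}.

Clair and Mokhtari-Sharghi~\cite{CM} extended both of Bass' formulas to
infinite quotients and to representations on Hilbert modules over a finite
von Neumann algebra. They deduced a formula for infinite graphs with a
group action of finite covolume. Guido, Isola and
Lapidus~\cite{GIL1,GIL2} proved this last formula more directly, and Lenz,
Pogorzelski and Schmidt~\cite{LPS} extended it to measure graphs. Related
formulas are known for cuspidal lattices~\cite{DK} and for edge-free
actions on finite graphs~\cite{Za}. These later papers do not treat
general Hilbert representations, and for those we know of no proof other
than the original one.

In this paper we give a simpler proof of the three main theorems
of~\cite{CM}. Their statements require some notation.

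Throughout, $X$ is a countable graph with all degrees at most $d$, and
$\G$ is a countable group acting on $X$ without inversion and with finite
vertex stabilizers. Let $\A$ be a finite von Neumann algebra, let $M$ be a
Hilbert $\A$-module of finite or infinite dimension, and let $\rho$ be a
unitary representation of $\G$ on $M$ commuting with $\A$. Determinants
are the formal power series $\Det_\A=\Exp\circ\Tr_\A\circ\Log$. A sum or
product over a set of orbits is taken over representatives.

For $W$ the vertex set $VX$ or the set $EX$ of oriented edges, $H_\rho(W)$
is the space of $\G$-equivariant maps $f:W\to M$ with
$\norm{f}^2=\sum_{w\in\G\bs W}\norm{f(w)}^2<\infty$. Put
\begin{gather*}
 T_\rho f(e)=\sum_{(e,e')\text{ reduced}}f(e'),\\
 \delta_\rho f(x)=\sum_{\partial_0e=x}f(\partial_1e),\qquad
 Q_\rho f(x)=(\deg x-1)f(x).
\end{gather*}

When $X$ is a tree, let $\Ends(\G)$ be the set of ends of axes of
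hyperbolic elements. An element $g$ of the stabilizer $\G_\ep$ of
$\ep\in\Ends(\G)$ translates towards $\ep$ by a signed distance
$\tau_\ep(g)$. The homomorphism $\tau_\ep$ has kernel $\G_\ep^0$ and image
$\ell(\ep)\Z$, with $\ell(\ep)>0$. Let $\sigma_\ep\in\C[\G]$ be the
average of the elements $g\in\G_\ep$ with $\tau_\ep(g)=\ell(\ep)$; there
are finitely many, by Lemma~\ref{lem:ends}.

\begin{Def*}[\cite{Ba,CM}]
The zeta function of $\G$ and $\rho$ is
\[
 Z_\rho(u)=\prod_{\ep\in\G\bs\Ends(\G)}
   \Det_\A\bigl(I-\rho(\sigma_\ep)u^{\ell(\ep)}\bigr).
\]
\end{Def*}

\begin{Thm}[Bass-Hashimoto Formula, \cite{CM}]\label{thm:edge}
Let $X$ be a tree, and assume:
\begin{enumerate}
\item $\sum_{e\in\G\bs EX}\dim_\A M^{\G_e}<\infty$.
\item $\sum_{\ep\in\G\bs\Ends(\G),\ \ell(\ep)=n}
      \dim_\A M^{\G_\ep^0}<\infty$ for each $n$.
\end{enumerate}
Then the product $Z_\rho(u)$ converges coefficientwise, and
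\[
 Z_\rho(u)=\Det_\A(I-T_\rho u).
\]
This power series converges for $\abs{u}<1/\norm{T_\rho}$.
\end{Thm}

\begin{Thm}[Bass-Hashimoto-Ihara Formula, \cite{CM}]\label{thm:vertex}
Let $X$ be a tree with at least one edge, and assume condition (1). With
$\chi_\rho(X)=\dim_\A H_\rho(VX)-\frac12\dim_\A H_\rho(EX)$,
\begin{equation}\label{eq:vertex}
 \Det_\A(I-T_\rho u)
 =(1-u^2)^{-\chi_\rho(X)}\Det_\A(I-\delta_\rho u+Q_\rho u^2).
\end{equation}
\end{Thm}

\begin{Thm}[\cite{CM}]\label{thm:graph}
Let a group $\pi$ act on a graph $Y$ of bounded degree, without inversion,
with finite vertex stabilizers, and with
$\sum_{x\in\pi\bs VY}1/\abs{\pi_x}<\infty$. Write $P$ for the set of
primitive free homotopy classes of loops in $Y$, and $\abs{\gamma}$ for
the least length of a loop in the class $\gamma$. Then
\[
 Z_\pi(Y,u):=\prod_{\gamma\in\pi\bs P}
   \bigl(1-u^{\abs{\gamma}}\bigr)^{1/\abs{\pi_\gamma}}
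 =(1-u^2)^{-\chi^{(2)}(Y)}\Det_\pi(I-\delta u+Qu^2),
\]
where $\delta$ and $Q$ act on $l^2(VY)$ and
\[
 \chi^{(2)}(Y)=\sum_{x\in\pi\bs VY}\frac1{\abs{\pi_x}}
   -\frac12\sum_{e\in\pi\bs EY}\frac1{\abs{\pi_e}}.
\]
\end{Thm}

All references to \cite{CM} are to the arXiv version of August 1999. There
the radius in Theorem~\ref{thm:edge} is misprinted as $\norm{T_\rho}$; see
Section~\ref{sec:radius}. The degree bound in Theorem~\ref{thm:graph} is a
standing hypothesis there, and without it $Q$ does not act on $l^2(VY)$.

Like \cite{Ba,CM}, we take logarithms and compute $\Tr_\A T_\rho^n$ from
its diagonal blocks. In \cite{CM} that computation passes from paths to
hyperbolic elements, then to ends by Bass' theorem on axes, and then to
pairs of an end and an edge. We replace all of these by one object, a
two-sided infinite path, or \emph{line}. A path from an edge $e$ to a
translate $ge$ is just one period of a line which $g$ shifts along itself.
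This gives the identity \eqref{eq:key}, and the trace of that identity is
the logarithm of the Euler product, one coefficient at a time. The tree is
used only to rename lines as ends, by a pigeonhole argument.

Because \eqref{eq:key} holds on any graph, it applies directly to $Y$. The
deduction of Theorem~\ref{thm:graph} in \cite{CM} lifts the action to a
tree, compares two lengths of an end by a diagram of exact sequences, and
verifies condition~(2). All three steps disappear. The last one cannot in
fact be carried out in general, as Section~\ref{sec:lamp} shows. For
Theorem~\ref{thm:vertex}, two one-line factorizations take the place of
the block matrices and the Campbell-Baker-Hausdorff formula. No result of
\cite{Ba} or \cite{CM} is assumed.

Several ideas are borrowed. Counting periodic points of a shift by a trace
goes back to Bowen and Lanford~\cite{BL}, and \eqref{eq:key} is an
equivariant form of their count. The idea of working on $Y$ itself is due
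to Guido, Isola and Lapidus, who prove formula \eqref{eq:loops} below
in~\cite[Section~1]{GIL2}. The factorizations used for
Theorem~\ref{thm:vertex} are known for finite graphs~\cite{WF,Ke}; we only
carry them over to Hilbert modules. The contribution of this paper is the
treatment of arbitrary finite stabilizers and arbitrary representations by
lines, in Lemma~\ref{lem:trace}, and the reduction of
Theorems~\ref{thm:edge} and~\ref{thm:graph} to that lemma.

Section one introduces lines, and Section two collects what is needed
about traces. Theorems~\ref{thm:edge} and~\ref{thm:vertex} are proved in
Section three, and Theorem~\ref{thm:graph} in Section four. Section five
contains two examples, on which the proofs do not depend.

\section{Groups and Graphs}
\subsection{Lines}
An edge $e\in EX$ has origin $\partial_0e$, terminus $\partial_1e$, and
reverse $\bar e\ne e$. A finite or infinite sequence of edges $(e_i)$ is a
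\emph{reduced path} if $\partial_0e_{i+1}=\partial_1e_i$ and
$e_{i+1}\neq\bar e_i$ for all $i$. A \emph{line} is a reduced path
$\om=(\om_i)_{i\in\Z}$. The set $\Omega$ of lines carries the action of
$\G$ and the commuting shift $(S\om)_i=\om_{i+1}$. The stabilizer $\G_\om$
fixes each edge of $\om$, so it is finite and equal to $\G_{S\om}$. For
$n\ge1$ put
\[
 \sigma_n(\om)=\frac1{\abs{\G_\om}}\sum_{g\om=S^n\om}g\quad\in\C[\G].
\]
Then $\sigma_n(S\om)=\sigma_n(\om)$ and
$\sigma_n(h\om)=h\sigma_n(\om)h^{-1}$ for $h\in\G$.

The shift permutes $\G\bs\Omega$, and a finite cycle of this permutation
is called a \emph{prime}. A line $\om$ is \emph{periodic} if its
$\G$-orbit belongs to a prime. In that case let $\ell(\om)$ be the length
of the cycle, and put $\sigma_\om=\sigma_{\ell(\om)}(\om)$. Fix a set
$\Prim$ consisting of one line from each prime.

Write $p_F\in\C[\G]$ for the average of a finite subgroup $F$, so that
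$\rho(p_F)$ is the orthogonal projection onto the fixed space $M^F$. If
$g\om=S^{\ell(\om)}\om$, then $g$ normalizes $\G_\om$ and
$g^m\om=S^{m\ell(\om)}\om$. Hence
\begin{equation}\label{eq:power}
 \sigma_{m\ell(\om)}(\om)=g^mp_{\G_\om}=\sigma_\om^m\qquad(m\ge1).
\end{equation}
If $\om$ is not periodic, or $\ell(\om)$ does not divide $n$, then
$\sigma_n(\om)=0$.

\subsection{Ends of a tree}
Let $X$ be a tree. An \emph{end} is a class of reduced rays which
eventually coincide up to a shift of indices, and the \emph{forward end}
of a line $\om$ is the class of $(\om_i)_{i\ge0}$. An element $g$ is
hyperbolic with oriented axis $\om$ exactly when $g\om=S^n\om$ for some
$n>0$ \cite[I.6.4]{Se}. So $\Ends(\G)$ is the set of forward ends of
periodic lines. If $\om$ has forward end $\ep$, the statement
``$g\in\G_\ep$ and $\tau_\ep(g)=n$'' means that $g\om_i=\om_{i+n}$ for all
large $i$.

The next lemma is a form of \cite[II.2.4]{Ba}. We prove it by the
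pigeonhole argument familiar from discrete groups of hyperbolic
isometries.

\begin{Lemma}\label{lem:ends}
Passing from a line $\om$ to its forward end $\ep$ gives a bijection
$\Prim\to\G\bs\Ends(\G)$, under which $\G_\om=\G_\ep^0$,
$\ell(\om)=\ell(\ep)$ and $\sigma_\om=\sigma_\ep$.
\end{Lemma}
\begin{proof}
We claim that periodic lines $\om,\om'$ with $\om_i=\om'_i$ for all
$i\ge j$ are equal. Choose $n>0$ and $g,h\in\G$ with $g\om=S^n\om$ and
$h\om'=S^n\om'$. For $k\ge0$ we have $g^k\om_j=\om_{j+kn}=h^k\om_j$, so
the elements $h^{-k}g^k$ lie in the finite group $\G_{\om_j}$. Two of them
coincide, which gives $g^m=h^m$ for some $m>0$. Then for any $i$ and large
$r$,
\[
 \om_i=g^{-mr}\om_{i+mrn}=h^{-mr}\om'_{i+mrn}=\om'_i .
\]

By the claim, periodic lines with the same forward end differ by a shift,
and this gives the bijection. Applied to $g\om$ and $S^n\om$, for any
$g\in\G$ and $n\in\Z$, the claim also shows that
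$\tau_\ep^{-1}(n)=\{g\mid g\om=S^n\om\}$. The three equalities follow.
\end{proof}

\section{Von Neumann Algebras}
\subsection{Traces}
The algebra $\A$ comes with a finite, faithful, normal trace. A
\emph{Hilbert $\A$-module} is a Hilbert space with an $\A$-action which is
isomorphic to a closed submodule of a direct sum of copies of $L^2(\A)$. A
\emph{morphism} is a bounded $\A$-linear map. Say that a morphism has
\emph{finite rank} if it factors through a module of finite von Neumann
dimension. Such morphisms are closed under sums and under composition with
arbitrary morphisms.

The trace $\Tr_\A$ is a linear function on the finite rank endomorphisms
of each module. We use only the following standard
properties~\cite{Di,LR}.
\begin{enumerate}
\item[(a)] $\Tr_\A ab=\Tr_\A ba$ for morphisms $a:N'\to N$ and
 $b:N\to N'$, one of which has finite rank. In particular, extending an
 endomorphism by zero does not change its trace.
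\item[(b)] If $\dim_\A N<\infty$, then $\Tr_\A I=\dim_\A N$, and
 $\abs{\Tr_\A a}\le\norm{a}\dim_\A N$ for each endomorphism $a$ of $N$.
\item[(c)] If $N=\bigoplus N_i$ is a countable orthogonal sum, then
 $\dim_\A N=\sum\dim_\A N_i$. When this is finite, the trace of an
 endomorphism of $N$ is the sum of the traces of its diagonal blocks.
\end{enumerate}

\subsection{Determinants}
Let $\beta$ be a power series in $u$ without constant term, whose
coefficients are finite rank endomorphisms of a module $N$. Then
$\Det_\A(I-\beta)\in1+u\C[[u]]$ is defined by
\begin{equation}\label{eq:det}
 \Log\Det_\A(I-\beta)=-\sum_{k\ge1}\frac1k\Tr_\A\beta^k .
\end{equation}
For $z\in1+u\C[[u]]$ and $c\in\C$, put $z^c=\Exp(c\Log z)$. Thus
$\Det_\A(zI)=z^{\dim_\A N}$ when $\dim_\A N<\infty$.

Each coefficient of $\Exp h$ is a polynomial in the coefficients of $h$.
So if $\sum_i\Log z_i$ converges absolutely in each coefficient, then
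$\prod_iz_i$ converges coefficientwise, in any order, to the exponential
of that sum.

\begin{Lemma}\label{lem:det}
For power series of morphisms between finite dimensional modules:
\begin{enumerate}
\item[(i)] $\Det_\A(I-ab)=\Det_\A(I-ba)$ if $a$ has no constant term.
\item[(ii)] $\Det_\A(\alpha_1\alpha_2)=\Det_\A\alpha_1\,\Det_\A\alpha_2$
 if $\alpha_1$ and $\alpha_2$ have constant term $I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) holds because $\Tr_\A(ab)^k=\Tr_\A(ba)^k$. For (ii),
differentiate \eqref{eq:det} and use (a). With $\alpha=I-\beta$ this gives
Jacobi's formula (compare~\cite{FK})
\[
 (\Log\Det_\A\alpha)'=-\sum_{k\ge1}\Tr_\A(\beta'\beta^{k-1})
 =\Tr_\A(\alpha'\alpha^{-1}).
\]
Now take the trace of
$(\alpha_1\alpha_2)'(\alpha_1\alpha_2)^{-1}
=\alpha_1'\alpha_1^{-1}+\alpha_1(\alpha_2'\alpha_2^{-1})\alpha_1^{-1}$.
\end{proof}

\subsection{Group actions}
Let $W$ be $VX$ or $EX$. Evaluation at orbit representatives identifies
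$H_\rho(W)$ with the orthogonal sum $\bigoplus_{v\in\G\bs W}M^{\G_v}$. In
particular, condition~(1) says that $\dim_\A H_\rho(EX)<\infty$.

Define maps between $H_\rho(VX)$ and $H_\rho(EX)$, and an involution $J$
of $H_\rho(EX)$, by
\[
 \partial f(e)=f(\partial_1e),\qquad
 sf(x)=\sum_{\partial_0e=x}f(e),\qquad
 Jf(e)=f(\bar e).
\]
The degree bound gives $\norm{\partial}\le\sqrt d$ and $\norm{s}\le d$,
and $J$ is unitary. From the definitions,
\begin{equation}\label{eq:factor}
 T_\rho=\partial s-J,\qquad \delta_\rho=s\partial,\qquad
 Q_\rho=sJ\partial-I,
\end{equation}
so these operators are morphisms too.

If $K$ is a $\G$-invariant complex matrix indexed by $W$, with finitely
many nonzero entries in each row, write $K_\rho f(v)=\sum_wK(v,w)f(w)$.
Then $(KL)_\rho=K_\rho L_\rho$. The operators $T_\rho$, $\delta_\rho$,
$Q_\rho$ arise in this way from matrices $T$, $\delta$, $Q$.

\begin{Lemma}\label{lem:block}
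If $\dim_\A H_\rho(W)<\infty$ and $K_\rho$ is bounded, then
\[
 \Tr_\A K_\rho=\sum_{v\in\G\bs W}\Tr_\A\rho(\theta_v),
 \qquad\text{where}\quad
 \theta_v=\frac1{\abs{\G_v}}\sum_{g\in\G}K(v,gv)\,g .
\]
\end{Lemma}
\begin{proof}
If $f$ is supported on the orbit of $v$, then
$K_\rho f(v)=\rho(\theta_v)f(v)$. So on $M^{\G_v}$ the operator
$\rho(\theta_v)$ is the diagonal block of $K_\rho$. It vanishes on the
orthogonal complement, since $\theta_v=\theta_vp_{\G_v}$. Apply (a)
and~(c).
\end{proof}

\section{Zeta Functions}
In this section $X$ need not be a tree.

\subsection{Proof of the Bass-Hashimoto formula}
By Lemma~\ref{lem:ends}, Theorem~\ref{thm:edge} is the following theorem
in the case of a tree.

\begin{Thm}\label{thm:lines}
Assume that $\dim_\A H_\rho(EX)<\infty$ and that, for each $n$,
\begin{equation}\label{eq:finite}
 \sum_{\om\in\Prim,\ \ell(\om)=n}\dim_\A M^{\G_\om}<\infty .
\end{equation}
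Then
\[
 \prod_{\om\in\Prim}\Det_\A\bigl(I-\rho(\sigma_\om)u^{\ell(\om)}\bigr)
 =\Det_\A(I-T_\rho u).
\]
The product converges coefficientwise, and the resulting series converges
for $\abs u<1/\norm{T_\rho}$.
\end{Thm}
\begin{proof}
Put $t_n(\om)=\Tr_\A\rho(\sigma_n(\om))$. This function of $\om$ is
invariant under $\G$ and $S$. By \eqref{eq:power} and (b),
$\abs{t_n(\om)}\le\dim_\A M^{\G_\om}$. A prime of length $\ell$ consists
of $\ell$ elements of $\G\bs\Omega$, and $t_n$ is supported on the primes
whose length divides $n$. So $\sum_{\om\in\G\bs\Omega}t_n(\om)$ converges
absolutely by \eqref{eq:finite}. Lemma~\ref{lem:trace} below and
\eqref{eq:power} now give
\begin{align*}
 \Log\Det_\A(I-T_\rho u)
 &=-\sum_{n\ge1}\frac{u^n}{n}\sum_{\om\in\Prim}\ell(\om)\,t_n(\om)\\
 &=-\sum_{\om\in\Prim}\sum_{m\ge1}\frac{u^{m\ell(\om)}}{m}
     \Tr_\A\rho(\sigma_\om)^m\\
 &=\sum_{\om\in\Prim}\Log\Det_\A
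     \bigl(I-\rho(\sigma_\om)u^{\ell(\om)}\bigr),
\end{align*}
with absolute convergence in each coefficient. Finally, (b) gives
$\abs{\Tr_\A T_\rho^n}\le\norm{T_\rho}^n\dim_\A H_\rho(EX)$, so this
series and its exponential converge for $\abs u<1/\norm{T_\rho}$.
\end{proof}

\begin{Lemma}\label{lem:trace}
Assume that $H_\rho(EX)$ is finite dimensional, and that $M^{\G_\om}$ is
finite dimensional for each periodic line $\om$. For $n\ge1$,
\[
 \Tr_\A T_\rho^n=\sum_{\om\in\G\bs\Omega}t_n(\om),
\]
provided that the sum converges absolutely or has nonnegative terms.
\end{Lemma}
\begin{proof}
Let $\Omega_e$ be the set of lines with $\om_0=e$. The entry $T^n(e,ge)$
counts the reduced paths $(e_0,\dots,e_n)$ with $e_0=e$ and $e_n=ge$. Each
of these extends to exactly one line with $g\om=S^n\om$, namely
$\om_{i+kn}=g^ke_i$. So $T^n(e,ge)$ is the number of $\om\in\Omega_e$ with
$g\om=S^n\om$. Multiplying by $g/\abs{\G_e}$ and summing over $g$, we get
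\begin{equation}\label{eq:key}
 \frac1{\abs{\G_e}}\sum_{g\in\G}T^n(e,ge)\,g
 =\sum_{\om\in\Omega_e}\frac{\sigma_n(\om)}{[\G_e:\G_\om]},
\end{equation}
where each side has finitely many nonzero terms. The $\G_e$-orbit of $\om$
has $[\G_e:\G_\om]$ elements, so $\Tr_\A\circ\rho$ takes the right side to
$\sum_{\om\in\G_e\bs\Omega_e}t_n(\om)$. Now sum over $e\in\G\bs EX$. The
left sides give $\Tr_\A T_\rho^n$ by Lemma~\ref{lem:block}, and on the
right each element of $\G\bs\Omega$ occurs once. Either proviso allows the
terms to be grouped in this way.
\end{proof}

\begin{Remark}
The argument never takes the trace of a single operator $\rho(g)$, which
would be undefined for $\dim_\A M=\infty$. Condition \eqref{eq:finite}
serves only to define the Euler factors and to make the sum of their
logarithms converge absolutely.
\end{Remark}

\subsection{The operator on vertices}
If $\partial_0e=x$ then $M^{\G_x}\subset M^{\G_e}$. Hence
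$\dim_\A H_\rho(VX)\le\dim_\A H_\rho(EX)$ when $X$ has no isolated vertex,
and Theorem~\ref{thm:vertex} is a case of the following.

\begin{Thm}\label{thm:vertex2}
Formula \eqref{eq:vertex} holds whenever $H_\rho(VX)$ and $H_\rho(EX)$ are
finite dimensional.
\end{Thm}
\begin{proof}
Put $a=u(1-u^2)^{-1}\partial$ and $b=s(I-Ju)$. From \eqref{eq:factor} and
$J^2=I$,
\[
 I-T_\rho u=(I-ab)(I+Ju),\qquad
 I-\delta_\rho u+Q_\rho u^2=(1-u^2)(I-ba).
\]
Lemma~\ref{lem:det} therefore gives
\[
 \Det_\A(I-T_\rho u)=
 \frac{\Det_\A(I+Ju)}{(1-u^2)^{\dim_\A H_\rho(VX)}}\,
 \Det_\A(I-\delta_\rho u+Q_\rho u^2).
\]
There are no inversions, so $e$ and $\bar e$ lie in different orbits and
the diagonal blocks of $J$ vanish. Thus $\Tr_\A J^k$ is $0$ for odd $k$
and $\dim_\A H_\rho(EX)$ for even $k$. By \eqref{eq:det},
$\Det_\A(I+Ju)=(1-u^2)^{\frac12\dim_\A H_\rho(EX)}$.
\end{proof}

\section{The Regular Representation}
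This section proves Theorem~\ref{thm:graph}. Finite covolume makes
$\pi\bs Y$ countable, and $\pi$ is countable by our standing convention.
Take $X=Y$ and $\G=\pi$. Let $\rho$ be the left regular representation on
$M=l^2(\pi)$, and let $\A$ be the von Neumann algebra generated by right
translations, with its usual trace. Then $\dim_\A M=1$, and for
$\theta\in\C[\pi]$ the trace $\Tr_\A\rho(\theta)$ is the coefficient of
$1$ in $\theta$. We use twice that, for a finite group $F$ acting on a
finite set $B$,
\begin{equation}\label{eq:orbit}
 \sum_{b\in F\bs B}\frac1{\abs{F_b}}=\frac{\abs B}{\abs F}.
\end{equation}

\subsection{The spaces $H_\rho$}
For a finite subgroup $F$ we have
$\dim_\A M^F=\Tr_\A\rho(p_F)=1/\abs F$. Using \eqref{eq:orbit} for the
edges leaving a vertex,
\begin{align*}
 \dim_\A H_\rho(VY)&=\sum_{x\in\pi\bs VY}\frac1{\abs{\pi_x}},\\
 \dim_\A H_\rho(EY)&=\sum_{e\in\pi\bs EY}\frac1{\abs{\pi_e}}
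   =\sum_{x\in\pi\bs VY}\frac{\deg x}{\abs{\pi_x}}.
\end{align*}
Both are finite, and $\chi_\rho(Y)=\chi^{(2)}(Y)$.

The determinant $\Det_\pi$ is formed with the von Neumann trace on
$l^2(VY)$, which is
$\Tr_\pi K=\sum_{x\in\pi\bs VY}K(x,x)/\abs{\pi_x}$. By
Lemma~\ref{lem:block}, $\Tr_\pi K=\Tr_\A K_\rho$ for every word $K$ in
$\delta$ and $Q$. So Theorem~\ref{thm:vertex2} reads
\begin{equation}\label{eq:regular}
 \Det_\A(I-T_\rho u)
 =(1-u^2)^{-\chi^{(2)}(Y)}\Det_\pi(I-\delta u+Qu^2).
\end{equation}

\subsection{The zeta function}
Here $t_n(\om)$ equals $1/\abs{\pi_\om}$ if $S^n\om=\om$, and $0$
otherwise. These numbers are nonnegative, so Lemma~\ref{lem:trace} applies
with nothing further to check.

A class $\gamma\in P$ has a cyclically reduced representative, unique up
to rotation and not a proper power. Repeating it in both directions
identifies $P$ with the set of finite $S$-orbits in $\Omega$, the orbit
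for $\gamma$ having $\abs\gamma$ lines. The group $\pi_\gamma$ permutes
these lines with stabilizers $\pi_\om$, so it is finite. By
Lemma~\ref{lem:trace} and \eqref{eq:orbit},
\begin{equation}\label{eq:loops}
 \Tr_\A T_\rho^n
 =\sum_{\substack{\om\in\pi\bs\Omega\\ S^n\om=\om}}\frac1{\abs{\pi_\om}}
 =\sum_{\substack{\gamma\in\pi\bs P\\ \abs\gamma\text{ divides }n}}
    \frac{\abs\gamma}{\abs{\pi_\gamma}}.
\end{equation}
In particular the last sum converges. Multiplying by $-u^n/n$ and summing
over $n$ gives
\[
 \Log\Det_\A(I-T_\rho u)=\sum_{\gamma\in\pi\bs P}
   \frac1{\abs{\pi_\gamma}}\Log\bigl(1-u^{\abs\gamma}\bigr).
\]
Together with \eqref{eq:regular}, this proves Theorem~\ref{thm:graph}.
\qed

\section{Examples}
\subsection{The lamplighter group}\label{sec:lamp}
Under the hypotheses of Theorem~\ref{thm:graph}, condition
\eqref{eq:finite} can fail. This is the reason for the second proviso in
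Lemma~\ref{lem:trace}.

Let $\pi=(\Z/2)\wr\Z$. It is generated by commuting involutions $a_i$,
$i\in\Z$, and an element $t$ with $ta_it^{-1}=a_{i+1}$. For $k\ge1$ let
$F_k=\langle a_1,\dots,a_k\rangle$. Let $Y$ be the simple graph on
$\bigsqcup_k\pi/F_k$ in which $gF_k$ is joined to $gF_{k+1}$ and to
$gtF_k$, for all $g$ and $k$. The action preserves the direction in which
these edges were listed, so it has no inversions. The graph is connected,
since $a_1$ and $t$ generate $\pi$. Its degrees are at most $7$, since
\[
 [F_{k+1}:F_k]=[F_k:F_k\cap t^{\pm1}F_kt^{\mp1}]=2.
\]
The covolume is $\sum_k2^{-k}=1$.

For each $k$, the line $\om$ through the vertices $t^iF_k$ satisfies
$t\om=S\om$, and its stabilizer $\bigcap_it^iF_kt^{-i}$ is trivial. This
gives infinitely many primes of length one, each contributing $1$ to
\eqref{eq:finite} when $M=l^2(\pi)$.

Now let $X$ be the universal cover of $Y$, and let $\G$ be the group of
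all lifts of elements of $\pi$. Then $\G$ is a tree lattice, and the
kernel of $\G\to\pi$ acts freely. The lines above lift to inequivalent
periodic lines of length one with trivial stabilizers. By
Lemma~\ref{lem:ends}, condition~(2) of Theorem~\ref{thm:edge} fails for
the representation of $\G$ on $l^2(\pi)$. This contradicts the second
assertion of \cite[Theorem~4.4]{CM}. The argument given there identifies
$\G_\ep^0$ with the stabilizer of one period of the axis, which may be
much larger. Theorem~\ref{thm:graph} itself is unaffected.

\subsection{The radius of convergence}\label{sec:radius}
Let $\pi=\Z/3$ rotate three vertices of the complete graph $Y=K_4$. Then
$\Tr_\pi$ is one third of the ordinary trace, and Theorem~\ref{thm:graph}
gives
\[
 Z_\pi(Y,u)^3=(1-u^2)^2(1-u)(1-2u)(1+u+2u^2)^3 .
\]
The zero at $u=\frac12$ is simple, so the series
$Z_\pi(Y,u)=\Det_\A(I-T_\rho u)$ has radius of convergence at most
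$\frac12$. It follows that $\norm{T_\rho}\ge2$. Lifting the action to the
universal cover changes neither $H_\rho$ nor $T_\rho$. Hence the radius
$1/\norm{T_\rho}$ in Theorem~\ref{thm:edge} cannot be replaced by
$\norm{T_\rho}$.

\end{document}
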